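# Continued-fraction shift of the critical line in Fibonacci-monitored quantum Ising chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kramers–Wannier duality fixes the transition of an Ising chain whose $X$ and $ZZ$ measurements alternate in time. For measurements arranged in a Fibonacci word, the projective (Clifford) transition was recently reported to coincide with the post-selected one, on the line $\tau_{zz}=\phi\tau_x$, where $\phi$ is the golden ratio. We prove that the two do not coincide. At strong measurement the Clifford transition lies at $\tau_{zz}=\phi\tau_x+\phi^{-3}\ln2+O(1/\tau_x)$. We find the exact offset for every Sturmian or balanced periodic schedule whose slope has bounded partial quotients. It is a sum over the continued fraction of the slope and can have either sign. At weak measurement we prove that the deviation from the straight line is only $O(\tau_x^3\ln(1/\tau_x))$. The proofs use a real-space decimation with controlled errors and a differential inequality for crossing probabilities.

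*Introduction.—* Competing projective measurements of $X_j$ and $Z_jZ_{j+1}$ drive a qubit chain through an entanglement transition described by bond percolation in space-time [1,2]. If the two kinds of layer alternate, the percolation problem is homogeneous and duality gives its critical line [3,4]. For other schedules, duality generally maps the circuit to a different circuit.

Eckstein *et al.* [5] studied the Fibonacci schedule. For post-selected measurements they located the transition at $\tau_{zz}=\phi\tau_x$, $\phi=(1+\sqrt5)/2$, by a free-fermion calculation. For projective measurements, numerics and a second-order duality argument led them to the same line. The post-selected problem is a layered Ising model, whose critical point is known in closed form [6]. No such formula is available for the layered percolation problem.

In this manuscript, we determine both ends of the Clifford phase boundary rigorously. The second-order expansion of Ref. [5] is correct, but the straight line is not exact. It misses a constant that collects contributions from every level of the Fibonacci hierarchy.

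The strong-measurement argument builds on the decimation idea of Ma, Dasgupta and Hu and of Fisher [7]. Its Potts version is due to Senthil and Majumdar [8], and it has been applied perturbatively to aperiodic chains [9]. The closest such work is by Agrawal, Gopalakrishnan and Vasseur [10], who treat quasiperiodic Potts chains and note that successive steps follow a continued fraction. Here we turn decimation into inequalities between percolation models, with errors that can be summed over all steps. The weak-measurement argument follows the Aizenman–Grimmett strategy of comparing partial derivatives [11].

*Models and protocols.—* An $X$ layer measures each $X_j$ independently with probability $p_x=1-e^{-\tau_x}$. A $ZZ$ layer measures each $Z_jZ_{j+1}$ with probability $p_{zz}=1-e^{-\tau_{zz}}$. The chain starts in $|{+}{+}\cdots\rangle$. Between the $i$th and $(i+1)$th $ZZ$ layers we place

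$$r_i=\lfloor(i+1)\alpha+\rho\rfloor-\lfloor i\alpha+\rho\rfloor \tag{1}$$

layers of $X$ measurements, with slope $\alpha\ge1$ and intercept $\rho\in\mathbb R$. The choice $\alpha=\phi$, $\rho=0$ gives the runs $1,2,1,2,2,\dots$ of the Fibonacci word, and is protocol (III) of Ref. [5].

Write the continued fraction of $\alpha$ as

$$f_0=\{\alpha\},\qquad 1/f_k=n_k+f_{k+1},\qquad n_k=\lfloor1/f_k\rfloor,$$

stopping if $f_k=0$. Set $\beta_0=1$ and $\beta_k=f_0\cdots f_{k-1}$. We assume $n_k\le M$ for some $M$, which covers all rationals and all quadratic irrationals. Positive constants $C,c$ depend only on $\alpha$ and may change from line to line.

The circuit maps to independent bond percolation on the square lattice [1], which we extend to all $i\in\mathbb Z$:

- The $i$th $ZZ$ layer is a *row* of horizontal edges, each closed with probability $e^{-\tau_{zz}}$.
- The following run is a *gap* of vertical edges, each open with probability $e^{-r_i\tau_x}$.

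In each trajectory, $|\langle Z_jZ_k\rangle|$ is one if the two sites are connected within the circuit, and zero otherwise.

*Phase diagrams.—* Call a percolation model *disordered* if a vertex is connected to distance $L$ with probability exponentially small in $L$, uniformly in the vertex. Call it *ordered* if its planar dual is disordered.

In the first case, the trajectory average $[|\langle Z_jZ_k\rangle|]$ decays exponentially in $|j-k|$ at all times. In the second it has a positive late-time lower bound independent of $j,k$, which is strong-to-weak symmetry breaking. This follows from the usual Peierls argument: long separating dual paths have small total probability, and short ones are excluded by opening finitely many edges near $j$ and $k$.

At fixed $\tau_x$, let $\tau^-$ be the supremum of the disordered values of $\tau_{zz}$, and $\tau^+$ the infimum of the ordered ones. By monotonicity, the change of phase takes place within $[\tau^-,\tau^+]$. Define

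$$g(f_0)=\sum_{k:\,f_k\neq0}(-1)^k(\beta_k-\beta_{k+1}). \tag{2}$$

Then $|g|\le1$, $g(0)=0$, and for $f>0$,

$$g(f)+f\,g(\{1/f\})=1-f. \tag{3}$$

**Theorem.** *For every slope $\alpha\ge1$ with bounded partial quotients, and uniformly in $\rho$,*

$$\tau^\pm=\alpha\tau_x+g(\{\alpha\})\ln2+O(1/\tau_x)\qquad(\tau_x\to\infty), \tag{4}$$

$$\tau^\pm=\alpha\tau_x+O\big(\tau_x^3\ln(1/\tau_x)\big)\qquad(\tau_x\to0). \tag{5}$$

For the Fibonacci word, $f_k=1/\phi$ for all $k$, and Eq. (3) gives $g=\phi^{-3}$. The offset is therefore $\phi^{-3}\ln2=0.1636\ldots$. In terms of measurement probabilities, the boundary $1-p_{zz}=(1-p_x)^\phi$ of Ref. [5] must be replaced by

$$1-p_{zz}=\big(2^{-1/\phi^3}+o(1)\big)(1-p_x)^\phi\qquad(p_x\to1),$$

where $2^{-1/\phi^3}=0.849\ldots$. At large $\tau_x$ there is thus a strip

$$0<\tau_{zz}-\phi\tau_x<\phi^{-3}\ln2-C/\tau_x$$

in which the Clifford circuit is disordered, although the post-selected circuit is on the ordered side of its transition. At the other end, Eq. (5) proves the expansion $p_{zz}/\phi\simeq p_x-p_x^2/(2\phi)$ of Ref. [5], with remainder $O(p_x^3\ln(1/p_x))$.

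Other slopes give the following offsets, in units of $\ln 2$:

| $\alpha$ | $3/2$ | $\phi$ | $5/3$ | $7/4$ | $2$ | $1+\sqrt2$ |
|---|---|---|---|---|---|---|
| $g$ | $1/2$ | $\phi^{-3}$ | $0$ | $-1/4$ | $0$ | $\sqrt2-1$ |

The offset is not continuous in the slope, since $g(1/n)=1-1/n$ while $g(0)=0$. For irrational $\alpha$ with convergents $p_k/q_k$, Eq. (2) reads $g=1-2\sum_{k\ge0}(q_k\alpha-p_k)$. This sum is known in number theory as the signed error sum [12].

*Analytical results.—* We use two standard facts.

**(F1)** Homogeneous percolation with horizontal and vertical opening probabilities $p_h,p_v\in(0,1)$ is disordered if $p_h+p_v<1$ and ordered if $p_h+p_v>1$ [4,13].

**(F2)** An independent bond model is disordered if and only if the crossing probabilities of large rectangles of bounded aspect ratio tend to zero, uniformly in position. It is ordered if and only if they tend to one.

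Fact (F2) is Kesten's finite-size criterion [4] together with duality, and it needs no translation invariance. Indeed, tile the plane by $L\times L$ squares, and call a square bad if an open path from it leaves the surrounding $3L\times3L$ square. Bad squares have finite-range dependence. If they are rare enough, counting paths of bad squares gives exponential decay.

For strong measurement, consider a model $(u,R,v)$ whose horizontal edges are closed with probability $u$. Its vertical edges are open with probability $R$ in *strong* gaps and $v<R$ in *weak* gaps. The weak gaps divide the rows into *blocks*.

**Lemma 1 (decimation).** *Suppose each block has at most $M+1$ rows, $v\le u$, and $\delta=u/R$ is below a constant depending only on $M$. Put*

$$\kappa=2-R,\quad \ell=\Big\lceil\frac1{R\sqrt\delta}\Big\rceil,\quad c_m=u\ell(\kappa\delta)^m,\quad\epsilon=C\delta^{1/4}.$$

*Let $\mathcal C_\pm$ be the model with one row per block, defined as follows. A block of $m+1$ rows gives horizontal edges closed with probability $c_me^{\mp\epsilon}$, and all vertical edges are open with probability $v\ell e^{\pm\epsilon}$. If $\mathcal C_+$ is disordered, so is $(u,R,v)$. If $\mathcal C_-$ is ordered, so is $(u,R,v)$.*

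The proof is in the End Matter. The factor $\kappa\simeq2$ produces the offset. It arises because a dual path through a block can move either left or right between successive rows.

We now derive Eq. (4) in three steps.

**1. The recursion.** Let the weak gaps be those with $\lfloor(i+1)f+\rho\rfloor>\lfloor if+\rho\rfloor$, and set

$$x=\ln(R/u),\qquad w=\ln(R/v),\qquad\Delta=x-fw-g(f)\ln2.$$

The circuit has $f=f_0$, $R=e^{-\lfloor\alpha\rfloor\tau_x}$, $w_0=\tau_x$ and

$$\Delta_0=\tau_{zz}-\alpha\tau_x-g(f_0)\ln2.$$

For $f>0$, the weak gaps sit at $i=\lceil(k-\rho)/f\rceil-1$, $k\in\mathbb Z$. Read backwards, their spacings have the form (1) with slope $1/f=n+f'$. Blocks therefore have $n$ or $n+1$ rows, and the longer ones follow a pattern of the same type with frequency $f'$.

Hence the reflected planar dual of $\mathcal C_\pm$ belongs to the same family, with

$$(u',R',v')=(v\ell e^{\pm\epsilon},\,c_{n-1}e^{\mp\epsilon},\,c_ne^{\mp\epsilon}).$$

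Taking logarithms and using Eq. (3) gives

$$w'=x-\ln\kappa,\qquad x'=w-nw'-\ln\kappa\mp2\epsilon, \tag{6}$$

$$\Delta'=-\frac\Delta f+E,\qquad E=\frac{1-f}{f}\ln\frac\kappa2\mp2\epsilon. \tag{7}$$

This step exchanges order and disorder. It is allowed when $x_*\le x\le w$, for a constant $x_*$. We take $x_*$ so large that $\epsilon\le1/4$ and $R'\le4e^{-w'/2}\le1/2$. For large $\tau_x$, the initial $R$ obeys the corresponding bound.

**2. Terminal models.** Call a model *terminal* if $f=0$, or $x>w$, or $x\le w/(M+2)$. We claim that a terminal model with $w$ above a large constant $w_*$ is ordered if $\Delta>0$ and disordered if $\Delta<0$.

For $f=0$ this is (F1). Otherwise the bound on partial quotients gives $1/(M+1)<f<1-1/(M+2)$, and there are two cases.

- If $x>w$, then $\Delta>0$. Also $v>u$, so (F1) and monotonicity give order.
- If $x\le w/(M+2)$, then $\Delta<0$. Decrease $u$ until $x=w/(M+2)$, which can only favor order, and make one step. Equation (6) gives $x'\ge2w'-2>w'$. So the dual of $\mathcal C_+$ is ordered, and the model is disordered.

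If instead the model is nonterminal and $w\ge w_*$, a step is allowed, and it satisfies

$$\frac w{M+3}\le w'\le w-\ln\tfrac32,\qquad|E|\le Ce^{-cw}. \tag{8}$$

**3. Summing the errors.** Let $\tau_x\ge w_*$ and $|\Delta_0|\ge K/\tau_x$, with $K$ a large constant. Iterate, alternating between $\mathcal C_-$ and $\mathcal C_+$. Start with $\mathcal C_-$ if $\Delta_0>0$ and with $\mathcal C_+$ otherwise.

Suppose models $0,\dots,k$ are nonterminal and have $w_j\ge w_*$. By Eq. (6), the numbers $\tilde w_j=w_j+2$ satisfy

$$\tilde w_j\le n_j\tilde w_{j+1}+\tilde w_{j+2}\qquad(j<k),$$

while $\beta_j=n_j\beta_{j+1}+\beta_{j+2}$. Backward induction gives

$$\tau_x\le\max\Big(\frac{\tilde w_k}{\beta_k},\frac{\tilde w_{k+1}}{\beta_{k+1}}\Big)\le(M+1)\frac{\tilde w_k}{\beta_k}.$$

The same argument applies at earlier stages, so $\beta_j\le Cw_j/\tau_x$ for all $j\le k$. Equations (7) and (8) now imply, for $j\le k+1$,

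$$\big|(-1)^j\beta_j\Delta_j-\Delta_0\big|\le\sum_{i<j}\beta_{i+1}|E_i|\le\frac C{\tau_x}\sum_{i<j}w_ie^{-cw_i}\le\frac{C_1}{\tau_x}. \tag{9}$$

The last sum is bounded because the $w_i$ are spaced by at least $\ln\frac32$.

Since model $k$ is nonterminal, $|\Delta_k|\le w_k+1$. Equation (9) then yields $K\le Cw_k^2+C_1$. For large $K$ this forces $w_k\ge(M+3)w_*$, and hence $w_{k+1}\ge w_*$.

Thus $w$ never falls below $w_*$, although it decreases by at least $\ln\frac32$ per step. The iteration must reach a terminal model, say at stage $j$. Since $K>C_1$, Eq. (9) shows that $(-1)^j\Delta_j$ has the sign of $\Delta_0$. Applying Lemma 1 backwards, the circuit is ordered for $\Delta_0\ge K/\tau_x$ and disordered for $\Delta_0\le-K/\tau_x$. This proves Eq. (4). ∎

For weak measurement, write $\tau=\tau_x$. We deform the circuit into a Floquet circuit by shifting its $ZZ$ layers in time.

Take a rectangle made of gaps $0,\dots,H$ separated by rows $1,\dots,H$. Give gap $i$ a duration $a_i$ and row $i$ a duration $b_i$, so that their edges are open with probabilities $e^{-a_i}$ and $1-e^{-b_i}$. Let $P$ be the horizontal or the vertical crossing probability, and set

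$$U_i=-\partial P/\partial a_i\ge0,\qquad V_i=\partial P/\partial b_i\ge0,\qquad V_0=0.$$

**Lemma 2 (shifting layers).** *Let $\tau\le1$ and $H\ge T=\lceil1/\tau\rceil$. Suppose all $b_i$ equal $b$ and all durations lie in $[\tau/4,(\alpha+2)\tau]$. Let $\theta_0=\theta_{H+1}=0$, and suppose every sum of at most $2T$ consecutive $\theta_i$ has modulus at most $\Theta$. Then, uniformly in the rectangle,*

$$\Big|\sum_{i=0}^H(\theta_{i+1}-\theta_i)U_i\Big|\le C\tau^2\Theta\sum_{i=0}^H(U_i+V_i).$$

This is also proved in the End Matter. For $1\le i\le H$, take $\theta_i$ to be $\{i\alpha+\rho\}$ minus its mean over all integers $i$. Then $|\theta_i|\le1/2$, and $r_i=\alpha-(\theta_{i+1}-\theta_i)$ in the interior gaps.

Sums of $n$ consecutive $\theta_i$ are $O(\ln(n+1))$, uniformly in $\rho$. For irrational $\alpha$ with bounded partial quotients, this is the classical discrepancy bound combined with Koksma's inequality [14]. For rational $\alpha$ it follows from periodicity.

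Choose $\mu=C\tau^3\ln(1/\tau)$ with $C$ large. By Lemma 2, $P$ is nondecreasing along either path

$$\frac{da_i}{d\lambda}=\pm\tau(\theta_{i+1}-\theta_i)-\mu,\qquad\frac{db}{d\lambda}=\mu,\qquad0\le\lambda\le1.$$

We use these paths as follows. For small $\tau$ the durations stay in the allowed range.

- Start from the circuit with $\tau_{zz}=\alpha\tau-3\mu$ and take the upper sign. The interior becomes homogeneous, with $a=\alpha\tau-\mu$ and $b=\alpha\tau-2\mu$. This model is disordered by (F1).
- Start from the ordered homogeneous model with $a=\alpha\tau+\mu$ and $b=\alpha\tau+2\mu$, and take the lower sign. The interior becomes the circuit with $\tau_{zz}=\alpha\tau+3\mu$.

The final durations of the two outer gaps do not matter, since a crossing of the rectangle contains a crossing of its interior. The circuit's crossing probabilities therefore tend uniformly to zero in the first case and to one in the second. By (F2), $|\tau^\pm-\alpha\tau|\le3\mu$, which proves Eq. (5). ∎

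*Outlook.—* The projective transition depends on the ordering of the layers as well as on their frequencies. No change of variables removes this effect for all schedules. If an increasing function $h$ made $h(\tau_{zz})=\alpha h(\tau_x)$ the boundary for every slope, then integer slopes and (F1) would force $h(n\tau)=nh(\tau)$. So $h$ would be linear, contradicting Eq. (4).

Heuristically, the decimation factor of the $q$-state Potts chain is $2/q$ [8]. This suggests an offset $g\ln(2/q)$, which vanishes in the post-selected Ising case $q=2$. We have proved only the percolation case $q=1$.

Several questions remain open. We confine the transition to a window that shrinks at both ends of the phase diagram, but we do not prove $\tau^-=\tau^+$ at fixed $\tau_x$. Our constants are not evaluated, so we do not determine the strength at which the shift becomes numerically visible. We make no claim about critical exponents or about the Born-rule weak-measurement protocol of Ref. [5].

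## End Matter

### Extended methods

#### Strong measurement: proof of Lemma 1

Constants here depend only on $M$. Note that $\sqrt\delta\le u\ell\le2\sqrt\delta$.

We construct couplings in which every open path of one model is followed, within a bounded distance after rescaling, by an open path of a second model. By (F2), order then passes from the first model to the second, and disorder from the second to the first.

**(a) Ladders.** A ladder has $m+1$ rows, each a path of $\ell'$ edges from a common left terminal to a common right terminal. At the interior columns, neighboring rows are joined by rungs, open with probability $R$. The ladder is *cut* if its terminals are disconnected.

First let $\ell'=\ell$, with every row edge closed with probability $u$. Suppose each row $k$ has exactly one closed edge, at position $y_k$. The ladder is then cut if, for each $k$, the $|y_k-y_{k-1}|$ intervening rungs are closed. We have

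$$\sum_{z\in\mathbb Z}(1-R)^{|z|}=\kappa/R,$$

and the mean of $|z|$ under these weights is at most $1/R$. Summing over positions gives

$$\Pr(\text{cut})\ge u^{m+1}(1-u)^{(m+1)\ell}\Big(\frac\kappa R\Big)^m\Big(\ell-\frac mR\Big)\ge c_m(1-C\sqrt\delta). \tag{10}$$

Also $\Pr(\text{cut})\le u\ell$.

Next let $\ell'\le\ell$. Let the two end edges of each row be closed with a larger probability $\eta$, where $\delta\le\eta\le C\delta\ln(1/\delta)$. A cut requires a self-avoiding dual path across the ladder, which is specified by the $k+1\ge m+1$ row edges it crosses. Paths avoiding the end edges have total probability at most

$$u\ell\Big[(\kappa\delta)^m+\sum_{k>m}(2\kappa\delta)^k\Big]\le c_m(1+C\delta).$$

For the other paths, fix an end edge and its place in the sequence, and sum outwards from it. Each further crossing costs at most $2(\kappa\delta+2\eta)\le8\eta$. Their total is at most $\sum_{k\ge m}2(m+1)(k+1)\eta(8\eta)^k\le C\eta^{m+1}$. Since $c_m\ge\delta^{m+1/2}$,

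$$\Pr(\text{cut})\le c_m(1+C\delta^{1/4}). \tag{11}$$

**(b) Conflicts.** On the coarse lattice, call a closed horizontal edge a *cut* and an open vertical edge a *bridge*. A bridge *neighbors* the two horizontal edges leaving its endpoints to the right. Each column is then a chain of alternating cut and bridge variables.

Let $\pi(s,p)$ be the product law with row-dependent cut probabilities $s$ and bridge probability $p$. Obtain $\nu_{\rm c}(s,p)$ from it by erasing every bridge that neighbors a cut. Obtain $\nu_{\rm b}(s,p)$ by instead erasing every cut that neighbors a bridge. If all $s,p\le\gamma$ with $\gamma$ small, then

$$\nu_{\rm c}(s,p)\preceq\pi(s,p)\preceq\nu_{\rm b}(s,p)\preceq\nu_{\rm c}(se^{-C\gamma},pe^{C\gamma}), \tag{12}$$

where $\preceq$ is stochastic domination of the set of open edges.

Only the last relation needs proof, and we use Holley's coupling [15]. Under $\nu_{\rm b}$ or $\nu_{\rm c}$, an occupied neighbor forces a variable to be empty. Under $\nu_{\rm b}$, a variable with empty neighbors has the following conditional odds of occupation:

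- For a cut they are $s/(1-s)$.
- For a bridge they are $p/(1-p)$, times at most two factors $1/(1-s)$.

The symmetric statement holds for $\nu_{\rm c}$. So every nonzero conditional probability equals its nominal value times $e^{O(\gamma)}$.

Run heat-bath chains for the last two laws in Eq. (12) on a finite column, with common random numbers, starting from the empty configuration. While the configurations are ordered, a bridge allowed in the lower chain is allowed in the upper one, with larger probability if $C$ is large. Likewise, a cut allowed in the upper chain is allowed in the lower one, with larger probability. The order is thus preserved. Passing to stationarity and then to infinite columns proves Eq. (12).

**(c) Comparison with $\mathcal C_+$.** In each block, identify all vertices in a column whenever its index is divisible by $\ell$. This only adds connections. It splits the block into independent ladders obeying Eq. (10), whose terminals form the coarse lattice.

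Declare a bridge in a weak gap if it has an open edge in columns $J\ell,\dots,(J+1)\ell-1$. Bridges are independent of the ladders and have probability at most $v\ell$.

Now open all edges of every ladder, except those ladders that are cut and have no neighboring bridge. An excepted ladder can be entered only through its terminals and cannot be traversed. Every bridge joins two fully open ladders, so it can be moved to their left terminals. The resulting coarse configuration has law $\nu_{\rm b}$. By Eqs. (10) and (12), with $\gamma=2\sqrt\delta$, it is dominated by $\mathcal C_+$.

**(d) Comparison with $\mathcal C_-$.** Here the terminals must be built from connections that are actually present. At the start of each period of $\ell$ columns, reserve a *zone* made of $N$ windows of width $\lceil2/R\rceil$. Let $W$ be its total width. Delete the weak-gap edges in the interior of the zones.

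Call a window of a block *perfect* if all its horizontal edges are open and each strong gap has an open rung in its interior. Windows are perfect independently, each with probability at least $2^{-M-1}$. Choose $N=\lceil C\ln(1/\delta)\rceil$ so that a zone has no perfect window with probability at most $\delta^{2M+2}$. Then

$$\delta\le uW\le C\delta\ln(1/\delta),\qquad W/\ell\le C\sqrt\delta\ln(1/\delta).$$

In each block, replace the zone by a hub with $2(m+1)$ spokes leading to the row ends. Close a left (right) spoke if its row has a closed edge in the zone to the left (right) of the first perfect window. If there is no perfect window, close all spokes. The endpoints of open spokes are then connected in the original zone.

Any given $k\ge1$ spokes are all closed with probability at most

$$(uW)^k+\delta^{2M+2}\le2(uW)^k.$$

Consider a nontrivial event that is increasing in the set of closed spokes, and whose smallest member has size $k$. A union bound gives it probability at most $2^{2M+3}(uW)^k\le\eta^k$, where $\eta=2^{2M+3}uW$. Closing spokes independently with probability $\eta$ gives it probability at least $\eta^k$. By Strassen's theorem [16], we may therefore close further spokes so that all spokes become independent, each closed with probability $\eta$.

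Consecutive hubs are now joined by independent ladders obeying Eq. (11). Call a ladder *flawed* if any of its spokes or horizontal edges is closed. Then

$$\Pr(\text{flawed}\mid\text{not cut})\le\zeta^2,\qquad\zeta=C\delta^{1/4}.$$

We can thus give each ladder an upper and a lower mark, both present whenever it is flawed but not cut. The marks can be chosen to have probability $\zeta$ each, and to be independent of each other and of the cut variable.

Declare a bridge between vertically adjacent ladders if an open weak-gap edge joins them and both facing marks are absent. These bridges are independent of each other and of the cuts. Their probability is

$$\big[1-(1-v)^{\ell-W+1}\big](1-\zeta)^2\ge v\ell(1-C\delta^{1/4}).$$

Erase the bridges that neighbor a cut. Each remaining bridge joins two unflawed ladders, and so connects their left hubs. This coarse configuration has law $\nu_{\rm c}$. By Eqs. (11) and (12), with $\gamma=C\sqrt\delta$, it dominates $\mathcal C_-$. ∎

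#### Weak measurement: proof of Lemma 2

Realize each gap and row as a time interval of the stated duration. During a gap, each world line is broken at rate one. During a row, each neighboring pair of world lines is linked at rate one. The crossing indicator $F$ depends only on the chronological word formed by the breaks $\mathsf x_j$ and links $\mathsf z_j$. Letters with disjoint supports commute inside $F$.

For a word $\sigma$, let $\langle\sigma\rangle_t$ be the expectation of $F$ with $\sigma$ inserted at time $t$, and extend this linearly. Put

$$A=\sum_j(\mathsf x_j-1),\qquad B=\sum_j(\mathsf z_j-1).$$

The random word has law $e^{a_0A}e^{bB}e^{a_1A}\cdots e^{a_HA}$. Hence $U_i=-\langle A\rangle_t$ for $t$ in gap $i$, and

$$\frac d{dt}\langle O\rangle_t=\begin{cases}\langle[A,O]\rangle_t&\text{in a gap},\\ \langle[B,O]\rangle_t&\text{in a row}.\end{cases} \tag{13}$$

Partition $\{1,\dots,H\}$ into intervals $S$ of length between $T$ and $2T$. The rows and gaps indexed by $S$ form a *slab*. Let $I_S=\sum_{i\in S}(U_i+V_i)$. We claim that for $t$ in this slab,

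$$|\langle O\rangle_t|\le C\tau I_S\qquad\text{for }O=[B,A],\ [A,[B,A]],\ [B,[B,A]]. \tag{14}$$

Each such $O$ is a sum over sites $j$ of boundedly many differences of words, supported on the set $\Lambda_j$ of sites within distance three of $j$. Let $\mathcal E_j$ be the set of slab edges touching the world lines of $\Lambda_j$. Define two events depending only on $\mathcal E_j$:

- $G^+$: all its vertical edges are open, and each neighboring pair in $\Lambda_j$ is linked at least once.
- $G^-$: all its horizontal edges are closed, and each world line in $\Lambda_j$ is broken at least once.

Both have probability at least $c$, since the total row duration and the total gap duration of the slab lie between $1/4$ and $C$.

On $G^+$, the part of the slab over $\Lambda_j$ is fully connected. On $G^-$, it consists of dead ends that no crossing needs. So every word $\sigma$ supported on $\Lambda_j$ satisfies

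$$\mathbb E[F\mid G^-]\le\langle\sigma\rangle_t\le\mathbb E[F\mid G^+].$$

Let $F'$ be the indicator after $\mathcal E_j$ has been resampled independently, and let $p_e$ be the opening probability of edge $e$. Resampling one edge at a time gives

$$\big|\mathbb E[F\mid G^\pm]-P\big|\le\frac{\mathbb E|F'-F|}{\Pr(G^\pm)}\le C\sum_{e\in\mathcal E_j}p_e(1-p_e)\frac{\partial P}{\partial p_e}.$$

In gap $i$ we have $U_i=\sum_ep_e\,\partial P/\partial p_e$ and $1-p_e\le C\tau$. In row $i$ we have $V_i=\sum_e(1-p_e)\,\partial P/\partial p_e$ and $p_e\le C\tau$. Each edge lies in boundedly many $\mathcal E_j$, so summing over $j$ proves Eq. (14).

By Eq. (13),

$$D_i:=U_i-U_{i-1}=-\int_{\text{row }i}\langle[B,A]\rangle_t\,dt.$$

All rows have the same duration, and corresponding times in consecutive rows differ by at most $C\tau$. Equations (13) and (14) therefore give

$$|D_i|\le C\tau^2I_S\quad(i\in S),\qquad|D_{i+1}-D_i|\le C\tau^3I_S\quad(i,i+1\in S).$$

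Since $\theta_0=\theta_{H+1}=0$, the sum in Lemma 2 equals $-\sum_{i=1}^H\theta_iD_i$. Summation by parts within each slab yields

$$\Big|\sum_{i\in S}\theta_iD_i\Big|\le C\Theta(\tau^2+2T\tau^3)I_S\le C\Theta\tau^2I_S.$$

Summing over slabs proves the lemma. ∎

## References

1. N. Lang and H. P. Büchler, Phys. Rev. B **102**, 094204 (2020).
2. A. Nahum and B. Skinner, Phys. Rev. Res. **2**, 023288 (2020); S. Sang and T. H. Hsieh, Phys. Rev. Res. **3**, 023200 (2021).
3. M. F. Sykes and J. W. Essam, Phys. Rev. Lett. **10**, 3 (1963).
4. H. Kesten, *Percolation Theory for Mathematicians* (Birkhäuser, 1982), Chaps. 3 and 5.
5. F. Eckstein, H. Schmid, Q. Preiss, S. Trebst, F. von Oppen, and G.-Y. Zhu, *Dynamical self-dual criticality in Fibonacci-monitored quantum Ising chains*, arXiv:2605.24086.
6. P. Pfeuty, Phys. Lett. A **72**, 245 (1979); J. M. Luck, J. Stat. Phys. **72**, 417 (1993).
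7. S.-k. Ma, C. Dasgupta, and C.-k. Hu, Phys. Rev. Lett. **43**, 1434 (1979); D. S. Fisher, Phys. Rev. Lett. **69**, 534 (1992).
8. T. Senthil and S. N. Majumdar, Phys. Rev. Lett. **76**, 3001 (1996).
9. K. Hida, Phys. Rev. Lett. **93**, 037205 (2004); A. P. Vieira, Phys. Rev. B **71**, 134408 (2005); F. J. Oliveira Filho, M. S. Faria, and A. P. Vieira, arXiv:1112.5141.
10. U. Agrawal, S. Gopalakrishnan, and R. Vasseur, *Universality and quantum criticality in quasiperiodic spin chains*, arXiv:1908.02774.
11. M. Aizenman and G. Grimmett, J. Stat. Phys. **63**, 817 (1991).
12. C. Elsner and M. Stein, J. Integer Seq. **14**, Article 11.8.6 (2011).
13. G. Grimmett, *Percolation*, 2nd ed. (Springer, 1999), Sec. 11.9; M. Aizenman and D. J. Barsky, Commun. Math. Phys. **108**, 489 (1987).
14. L. Kuipers and H. Niederreiter, *Uniform Distribution of Sequences* (Wiley, 1974), Chap. 2, Theorems 3.4 and 5.1.
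15. R. Holley, Commun. Math. Phys. **36**, 227 (1974).
16. V. Strassen, Ann. Math. Stat. **36**, 423 (1965).
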